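\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HMb}{\overline{\mathcal{M}}}

\begin{document}

\title[The $U(p)$ criterion for Hermitian forms]
{An elementary proof of the $U(p)$ criterion for Hermitian Jacobi and Hermitian modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F50, 11F55}
\keywords{Hermitian modular forms, weak Jacobi forms, heat operator, $U(p)$ congruences, Ramanujan-type congruences}

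\begin{abstract}
Meher and Singh showed that one filtration decides whether a Hermitian Jacobi form, or a symmetric Hermitian modular form of degree $2$ over $\mathbb{Q}(i)$, has a $U(p)$ congruence. We prove both theorems from an explicit basis of weak Jacobi forms and Bol's identity modulo $p$. The only results modulo $p$ that we quote concern elliptic modular forms of level one. We also obtain their theorems on Ramanujan-type congruences, with one correction: in weight $k$ the prime $2k-5$ can be exceptional, as an example with $k=14$ shows.
\end{abstract}

\maketitle

\section{Introduction}

Many congruences for Fourier coefficients are governed by the filtration of a modular form, that is, the least weight in which its reduction modulo $p$ occurs. For elliptic modular forms this rests on the work of Serre and Swinnerton-Dyer \cite{swd} and on Tate's theta cycles \cite[Section 7]{joch}. The resulting criterion for $U(p)$ congruences was carried over to Jacobi forms by Richter \cite{ri1,ri2}, to Siegel modular forms by Choi, Choie and Richter \cite{ccr} and by Raum and Richter \cite{rr}, and to Hermitian Jacobi forms of index $1$ by Richter and Senadheera \cite{rs}. Dewar and Richter \cite{dr} treated Ramanujan-type congruences by the same method. Meher and Singh \cite[Theorems 4.3 and 8.2]{ms} proved the criterion over $\mathbb{Q}(i)$ for Hermitian Jacobi forms of general index and for symmetric Hermitian modular forms of degree $2$. It says that if the heat operator is applied $p+2-k$ times to a suitable form of weight $k<p$, then the result has filtration $p+5-k$ when the form has a $U(p)$ congruence, and $2p+4-k$ when it does not.

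The proof in \cite{ms} uses the structure theorem of \cite{rr} for $p$-integral holomorphic Jacobi forms of matrix index, followed by a classification of heat cycles. In degree $2$ it also needs the results of Kikuta and Nagaoka \cite{kn1,kn2} on the algebra of Hermitian modular forms modulo $p$ and its theta operator, and a Rankin--Cohen bracket with a specially chosen auxiliary form. We use none of these. Weak Jacobi forms have an explicit basis, so their filtration can be read from their coordinates. For this filtration the criterion follows in a few lines from two applications of Bol's identity modulo $p$. We return to holomorphic Jacobi forms by a constant term argument, and to Hermitian modular forms by subtracting leading Fourier--Jacobi coefficients. We quote only Swinnerton-Dyer's results in level one, the basic facts on theta series and three weak Jacobi forms from \cite{ez}, the Maass lift, and the integrality of two Eisenstein series.

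The individual tools have earlier sources. Sofer \cite{sofer} and Richter \cite{ri2} used weak Jacobi forms modulo $p$ in one elliptic variable, and Lemma \ref{rules}(b) is Richter's argument. The expansion behind Bol's identity is taken from Zagier \cite{zagier}; Ahlgren, Raum and Richter \cite{arr} have applied it to elliptic theta cycles. Our lifting argument combines a version modulo $p$ of Borcherds's duality for principal parts \cite{bor} with Sturm's passage to level one \cite{sturm}. The method of leading Fourier--Jacobi coefficients is due in characteristic zero to Aoki \cite{aoki}; see also Wang and Williams \cite{ww}. Our comparisons are with the arXiv version of \cite{ms}; we have not seen the sequel \cite{ms2}.

Our method also applies to Ramanujan-type congruences. Theorems 4.7 and 8.4 of \cite{ms} assert that, under their hypotheses, a prime $p>k$ admits no such congruence unless $p=2k-3$. This can fail for $p=2k-5$. We prove the assertion for all other primes and give a counterexample to both theorems.

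Section 2 contains the basis of weak Jacobi forms and a formula for powers of the heat operator. In Section 3 we reduce modulo $p$ and compare the weak and holomorphic filtrations. The theorems on Hermitian Jacobi forms are proved in Section 4. Sections 5 to 7 take the same steps for Hermitian modular forms, and Section 8 gives the counterexample.

\section{Hermitian Jacobi forms}

Throughout, $p\ge5$ is a prime, $\Zp$ is the ring of $p$-integral rationals, and a bar denotes reduction modulo $p$. Let $M_k$ be the module of modular forms of weight $k$ on $SL_2(\Z)$ with coefficients in $\Zp$. We put $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\zeta^r=e(r\cdot z)$, where $\tau$ lies in the upper half-plane $\mathcal H$, $z=(z_1,z_2)\in\mathbb{C}^2$ and $r\in\Z^2$.

\begin{defn}
A \emph{weak Jacobi form} of weight $k$ and index $m\ge1$ is a holomorphic function $\phi=\sum_{n\ge0,\,r\in\Z^2}c(n,r)q^n\zeta^r$ on $\mathcal H\times\mathbb{C}^2$ such that
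\begin{align}
\phi\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big)&=(c\tau+d)^k\,e\Big(\frac{mc\,z\cdot z}{c\tau+d}\Big)\phi(\tau,z),\notag\\
\phi(\tau,z+\lambda\tau)&=q^{-m|\lambda|^2}\zeta^{-2m\lambda}\phi(\tau,z)\label{ell}
\end{align}
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ and $\lambda\in\Z^2$. Write $D=4mn-|r|^2$. The terms with $D<0$ form the \emph{polar part} of $\phi$. We call $\phi$ a \emph{Hermitian Jacobi form} of parity $\delta=\pm1$ if it has no polar part and
\begin{equation}\label{unit}
\phi(\tau,-z_2,z_1)=\delta i^k\phi(\tau,z_1,z_2).
\end{equation}
\end{defn}

This is the definition of \cite{ms}, with the two elliptic variables used there written as $z_1\pm iz_2$. Their quantity $4(nm-N(r))$ is our $D$. We write $W_{k,m}$ and $HJ^\delta_{k,m}$ for the modules of weak and of Hermitian Jacobi forms with coefficients in $\Zp$, and we set $W_{k,0}=M_k$. If $k$ is odd, then \eqref{unit} forces a form with rational coefficients to vanish. So nothing is lost in assuming from now on that \emph{weak Jacobi forms on $\mathcal H\times\mathbb{C}^2$ have even weight}. They are then even functions of $z$.

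\subsection{Weak Jacobi forms and their relation with elliptic modular forms}
The law \eqref{ell} says that $c(n,r)$, taken to be $0$ for $n<0$, depends only on $D$ and on $r$ modulo $2m$. For a ring $R$ containing $1/6$, let $\Lambda(R)$ be the $R[[q]]$-module of all formal series over $R$ which have this property and satisfy $c(n,-r)=c(n,r)$. Reducing $r$ modulo $2m$ shows that only terms with $D\ge-2m^2$ occur.

For $\mu\in\Z^2$ with $-m<\mu_1,\mu_2\le m$, put
$$
\theta_\mu=\frac12\sum_{r\equiv\mu\ (2m)}q^{|r|^2/4m}(\zeta^r+\zeta^{-r}).
$$
We recall the theta decomposition \cite[\S5]{ez}, applied in each variable. The vector $(\theta_\mu)$ transforms with weight $1$ under a representation $\rho$ of $SL_2(\Z)$, which has finite image and matrix entries in $\Z[\frac1{2m},e(\frac1{4m})]$. A form $\phi\in W_{k,m}$ equals $\sum_\mu h_\mu\theta_\mu$, where $h_\mu=\sum_n c(n,\mu)q^{n-|\mu|^2/4m}$, and $(h_\mu)$ has weight $k-1$ for the dual of $\rho$.

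We also need the weak Jacobi forms $u=\phi_{-2,1}$, $v=\phi_{0,1}$ and $y=\phi_{-1,2}$ in one elliptic variable \cite[\S9]{ez}; the subscripts give weight and index. They have integer coefficients, and their $q^0$-terms are $t=\zeta-2+\zeta^{-1}$, $t+12$ and $\zeta-\zeta^{-1}$. For every $\tau$ they vanish at the origin to the exact orders $2$, $0$ and $1$. Consider the $2m$ forms
\begin{equation}\label{list}
u^jv^{m-j}\quad(0\le j\le m),\qquad yu^jv^{m-2-j}\quad(0\le j\le m-2).
\end{equation}
Let $e_i$ run through those products $f(\tau,z_1)g(\tau,z_2)$, with $f$ and $g$ in \eqref{list}, whose weight $k_i$ is even.

\begin{lem}\label{basis}
The $e_i$ form a basis of $\Lambda(R)$ over $R[[q]]$, and
$$W_{k,m}=\bigoplus_iM_{k-k_i}\,e_i.$$
Moreover $\theta_\mu=\sum_it_{\mu i}e_i$ with $t_{\mu i}\in q^{|\mu|^2/4m}\Zp[[q]]$, and the vector $(t_{\mu i})_\mu$ is holomorphic on $\mathcal H$ of weight $1-k_i$ for $\rho$.
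\end{lem}

\begin{proof}
As $12$ is a unit, the $q^0$-terms of \eqref{list} are a basis of the module $V$ of Laurent polynomials $\sum_{|j|\le m}a_j\zeta^j$ over $R$ with $a_m=a_{-m}$. By \eqref{ell}, the coefficient of the lowest power of $q$ in an element of $\Lambda(R)$ is an even element of $V\otimes V$. It is therefore a unique combination of the $q^0$-terms of the $e_i$. Subtracting and repeating gives the first assertion. Note that this applies to $q^{-|\mu|^2/4m}\theta_\mu$.

For fixed $\tau$ the forms \eqref{list} vanish to distinct orders at the origin. Hence their $4m^2$ products are a basis of the $4m^2$-dimensional space of entire $\Z^2$-periodic functions satisfying \eqref{ell}, and the $e_i$ are a basis of its even part. By Cramer's rule, the coordinates of a weak Jacobi form or of $\theta_\mu$ are holomorphic on $\mathcal H$ and meromorphic at the cusp. Their expansions are thus the formal coordinates found above. The transformation laws follow from the uniqueness of coordinates.
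\end{proof}

\subsection{Heat operator}
The heat operator $L=L_m$ multiplies $c(n,r)$ by $D$. It acts on each $h_\mu$ as $4m\,q\frac{d}{dq}$. Put $P=mE_2/3$. Taking the Serre derivative of $(h_\mu)$ gives
\begin{equation}\label{serre}
\partial\phi:=L\phi-(k-1)P\phi\in W_{k+2,m}\qquad(\phi\in W_{k,m}).
\end{equation}
The next lemma is the analogue of \cite[(64) and (65)]{zagier}.

\begin{lem}\label{powers}
For $\phi\in W_{k,m}$ there are forms $\phi^{[j]}\in W_{k+2j,m}$ such that, for all $n\ge0$,
$$
L^n\phi=\sum_{j=0}^nC_{n,j}P^{n-j}\phi^{[j]},\qquad C_{n,j}=\binom nj\prod_{l=j}^{n-1}(k+l-1).
$$
\end{lem}

\begin{proof}
Let $Q=m^2E_4/9$, $\phi^{[0]}=\phi$ and $\phi^{[j+1]}=\partial\phi^{[j]}-j(k+j-2)Q\phi^{[j-1]}$. Ramanujan's identity $4m\,q\frac{d}{dq}P=P^2-Q$ gives
\begin{align*}
L(P^a\phi^{[j]})={}&P^a\phi^{[j+1]}+(k+2j+a-1)P^{a+1}\phi^{[j]}\\
&+Q\big(j(k+j-2)P^a\phi^{[j-1]}-aP^{a-1}\phi^{[j]}\big).
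\end{align*}
Now use induction on $n$. The terms with $Q$ cancel because $(j+1)(k+j-1)C_{n,j+1}=(n-j)C_{n,j}$. The others combine because $C_{n,j-1}+(k+n+j-1)C_{n,j}=C_{n+1,j}$.
\end{proof}

\section{Hermitian Jacobi forms modulo $p$}

We use three facts in level one. The first two are in \cite[Theorem 2 and Lemma 5]{swd}, and the third is classical.
\begin{enumerate}
\item[(E1)] We have $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$. If a sum of modular forms vanishes modulo $p$, then so does the sum of those whose weights lie in any one class modulo $p-1$.
\item[(E2)] As polynomials in $E_4$ and $E_6$, the forms $E_{p-1}$ and $E_{p+1}$ are coprime modulo $p$. Hence if $f\in\Mb_w$ and $E_2f\in\Mb_{w+2}$, then $f\in\Mb_{w-p+1}$.
\item[(E3)] For even $w$, the weakly holomorphic modular forms of weight $w$ have the triangular basis $\Delta^jE_4^aE_6^b=q^j+\cdots\in\Z((q))$, where $12j+4a+6b=w$, $a\ge0$ and $b\in\{0,1\}$. Here $j$ takes all integer values up to a maximum $\ell(w)\le w/12$, and $\ell(2-w)=-1-\ell(w)$. The elements with $j\ge0$ form a basis of $M_w$.
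\end{enumerate}

Fix $m\ge1$. The \emph{filtration} and the \emph{weak filtration} of a series $\psi$ modulo $p$ are
$$
\Omega(\psi)=\inf\{k:\psi\in\overline{HJ}{}^{\,\delta}_{k,m}\text{ for some }\delta\},\qquad
\omega(\psi)=\inf\{k:\psi\in\Wb_{k,m}\}.
$$
Clearly $\omega\le\Omega$. For a $p$-integral series these symbols refer to its reduction.

\begin{lem}\label{rules}
Let $\psi\in\Wb_{k,m}$.
\begin{enumerate}
\item[(a)] We have $\psi\in\Wb_{k+p-1,m}$ and $L\psi\in\Wb_{k+p+1,m}$. The last assertion of {\rm(E1)} holds for weak Jacobi forms of index $m$. In particular $\omega(\psi)\equiv k\pmod{p-1}$ if $\psi\ne0$.
\item[(b)] Suppose that $p\nmid m$, $\psi\neq0$ and $\omega(\psi)\equiv1-s\pmod p$, where $0\le s<p$. Then $\omega(L^j\psi)=\omega(\psi)+j(p+1)$ for $0\le j\le s$.
\item[(c)] {\rm(Bol's identity modulo $p$.)} If $n\ge1$ and $p\mid k+n-2$, then $L^n\psi\in\Wb_{k+2n,m}$.
\end{enumerate}
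\end{lem}

\begin{proof}
Part (a) follows from \eqref{serre} and from (E1), applied to the coordinates of Lemma \ref{basis}. For (b) it suffices to treat one step. Let $k=\omega(\psi)\not\equiv1\pmod p$. If $L\psi\in\Wb_{k+2,m}$, then $E_2\psi\in\Wb_{k+2,m}$ by \eqref{serre}. Applying (E2) to each coordinate gives $\omega(\psi)<k$, a contradiction. So $\omega(L\psi)=k+p+1$ by (a). Part (c) follows from Lemma \ref{powers}, since $k+n-2$ divides $C_{n,j}$ for $j<n$.
\end{proof}

To compare $\omega$ with $\Omega$ we need a Sturm bound for vector-valued forms.

\begin{lem}\label{norm}
Let $p\nmid m$. Let $g=(g_\mu)$ be holomorphic on $\mathcal H$, of weight $w$ for $\rho$ or its dual, with $g_\mu\in\Zp((q^{1/4m}))$. If every exponent occurring in $\overline g$ exceeds $w/12$, then $\overline g=0$.
\end{lem}

\begin{proof}
Let $X^d+s_1X^{d-1}+\dots+s_d$ be the polynomial whose roots are the finitely many translates of $g_\mu$ under $SL_2(\Z)$ in weight $w$. Each root is a combination of the components of $g$ over $\Zp[e(\frac1{4m})]$. So $s_j$ is a weakly holomorphic form of level one and weight $jw$, whose reduction modulo a prime above $p$ has order greater than $jw/12$. This reduction is zero by (E3). Hence $\overline g_\mu^{\,d}=0$.
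\end{proof}

\begin{prop}\label{lift}
Let $p\nmid m$, and let $0\ne\psi\in\Wb_{k,m}$ have no polar part. Then $k\ge2$. If $k\ge4$ and $\psi(\tau,-z_2,z_1)=\pm\psi(\tau,z_1,z_2)$, then $\psi$ is the reduction of a Hermitian Jacobi form of weight $k$.
\end{prop}

\begin{proof}
Choose $\Psi\in W_{k,m}$ reducing to $\psi$. Lemma \ref{norm}, applied to its vector $(h_\mu)$, gives $k-1\ge0$. As $k$ is even, $k\ge2$.

Let $k\ge4$, and let $\Pi\subset\Lambda(\Zp)$ be the module of series supported on $D<0$. It is free of finite rank. We claim that every element of $\Pi$ is the polar part of a form in $W_{k,m}$. This suffices. Indeed, the polar part of $\Psi$ lies in $p\Pi$, so we can remove it by subtracting an element of $pW_{k,m}$. Then $\frac12\big(\Psi(\tau,z_1,z_2)\pm\Psi(\tau,-z_2,z_1)\big)$ is the required form.

By Nakayama's lemma the claim may be checked modulo $p$. So let $\lambda$ be a linear form on $\Lambda(\Fp)$ which depends only on the polar part and vanishes on $\Wb_{k,m}$. We must show that $\lambda=0$. For each $i$ there is a $p$-integral weakly holomorphic form $f_i$ of weight $2-k+k_i$ such that
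\begin{equation}\label{ct}
\lambda(xe_i)=\text{the constant term of }x\overline{f_i}\qquad\text{for all }x\in\Fp[[q]].
\end{equation}
To see this, put $w=k-k_i$. The left side involves only finitely many coefficients of $x$. By (E3) we can choose $f_i$ so that the difference of the two sides involves only the coefficients of $q^j$ with $0\le j\le\ell(w)$. This difference vanishes on $\Mb_w$, because a weakly holomorphic form of weight $2$ has no constant term. By (E3) again, it is zero.

Put $g_\mu=\sum_it_{\mu i}f_i$. By Lemma \ref{basis}, $g=(g_\mu)$ has weight $3-k<0$ for $\rho$. For $s\in-|\mu|^2/4m+\Z_{\ge0}$, formula \eqref{ct} shows that $\lambda(q^s\theta_\mu)$ is the coefficient of $q^{-s}$ in $\overline g_\mu$. If $s\ge0$, then $q^s\theta_\mu$ has no polar part and this coefficient is zero. Thus $\overline g$ has only positive exponents, and $\overline g=0$ by Lemma \ref{norm}. So $\lambda$ also kills the $q^s\theta_\mu$ with $s<0$. These span the polar parts, and therefore $\lambda=0$.
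\end{proof}

We do not need the filtration theorem \cite[Theorem 3.3]{ms}, but it now follows at once.

\begin{cor}
If $\phi\in HJ^\delta_{k,m}$ and $\phi\not\equiv0\pmod p$, then $\Omega(L\phi)\le\Omega(\phi)+p+1$. Equality holds exactly when $p\nmid m(\Omega(\phi)-1)$.
\end{cor}

\begin{proof}
We may take $k=\Omega(\phi)$. The Hermitian Jacobi form $E_{p-1}\partial\phi+\frac{m(k-1)}3E_{p+1}\phi$ is congruent to $L\phi$, which gives the inequality. If $p\mid m(k-1)$, then $L\phi\equiv\partial\phi$ and the inequality is strict. Otherwise Proposition \ref{lift} gives $\omega(\phi)=k$, the only alternative being $\omega(\phi)=2$ and $k=p+1$, which is excluded. Now apply Lemma \ref{rules}(b).
\end{proof}

\section{Congruences in Hermitian Jacobi forms}

\subsection{$U(p)$ congruences}
\begin{defn}
The series $\phi\mid U(p)$ is the sum of the terms of $\phi$ with $p\mid D$.
\end{defn}

Thus $\phi\mid U(p)\equiv\phi-L^{p-1}\phi\pmod p$. The following is \cite[Theorem 4.3]{ms}.

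\begin{thm}\label{upj}
Let $4\le k<p$ and $p\nmid m$, and let $\phi\in HJ^\delta_{k,m}$ with $\phi\not\equiv0\pmod p$. Then
$$
\Omega(L^{p+2-k}\phi)=\omega(L^{p+2-k}\phi)=
\begin{cases}
2p+4-k&\text{if }\phi\mid U(p)\not\equiv0\pmod p,\\
p+5-k&\text{if }\phi\mid U(p)\equiv0\pmod p.
\end{cases}
$$
\end{thm}

\begin{proof}
We work modulo $p$, and (a), (b), (c) refer to Lemma \ref{rules}. Put
$$\psi=L^{p+2-k}\phi,\qquad\chi=\phi\mid U(p)=\phi-L^{k-3}\psi.$$
By Proposition \ref{lift}, each of $\phi,\psi,\chi$ is zero or has weak filtration at least $2$. In particular $\omega(\phi)=k$ by (a). By (c) we have $\psi\in\Wb_{2p+4-k,m}$.

If $\omega(\psi)=2p+4-k$, then (b) with $s=k-3$ gives $\omega(L^{k-3}\psi)>k$. Hence $\chi\ne0$.

Otherwise $\psi\in\Wb_{p+5-k,m}$, and (c) with $n=k-3$ gives $\chi\in\Wb_{k+p-1,m}$. If $\chi\ne0$, then $\omega(\chi)$ is $k$ or $k+p-1$. Neither is $1$ modulo $p$, so $L\chi\ne0$ by (b), which is absurd. Hence $\chi=0$ and $\phi=L^{k-3}\psi$. If $\omega(\psi)$ were less than $p+5-k$, we would have $2\le\omega(\psi)\le6-k$. Then $k=4$ and $\omega(\psi)=2$, and (b) would give $\omega(\phi)=p+3\ne k$. So $\omega(\psi)=p+5-k$.

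In both cases $\omega(\psi)\ge4$, so $\Omega(\psi)=\omega(\psi)$ by Proposition \ref{lift}.
\end{proof}

\subsection{Ramanujan-type congruences}
\begin{defn}
Let $p\nmid b$. A series has a \emph{Ramanujan-type congruence at $b$} if $p$ divides all its coefficients with $D\equiv b\pmod p$.
\end{defn}

The first part of the next theorem is \cite[Proposition 4.5]{ms}, and its proof follows \cite{dr}. The second part is the corrected form of \cite[Theorem 4.7]{ms}.

\begin{thm}\label{ramj}
A form $\phi\in HJ^\delta_{k,m}$ has a Ramanujan-type congruence at $b$ if and only if
\begin{equation}\label{half}
L^{\frac{p+1}2}\phi\equiv-\Big(\frac bp\Big)L\phi\pmod p.
\end{equation}
Suppose that this holds, and that $p>k$, $p\nmid m$ and $\phi\not\equiv0\pmod p$. Then either $p=2k-3$, or $p=2k-5$ and $\phi\mid U(p)\equiv0\pmod p$.
\end{thm}

\begin{proof}
In $\Fp$ the sum $\sum_{j=1}^{p-1}(D/b)^j$ is $-1$ if $D=b$ and $0$ otherwise. So a congruence at $b$ gives $\sum_{j=1}^{p-1}b^{-j}L^j\phi\equiv0$. The terms of weight $k+2$ modulo $p-1$ are those with $j=1$ and $j=(p+1)/2$, and Lemma \ref{rules}(a) yields \eqref{half}. For the converse, compare the coefficients with $D\equiv b$ in \eqref{half}.

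Under the further hypotheses $\omega(\phi)=k\ge2$, by Proposition \ref{lift}. By \eqref{half}, $L^{(p-1)/2}$ acts by a sign on $L^j\overline\phi$ for each $j\ge1$. So the number $s$ attached to such a series in Lemma \ref{rules}(b) is at most $(p-3)/2$. For $L\phi$ we have $s=p-k$. Hence $p\le2k-3$, and in particular $k\ge4$. For $L^{p+2-k}\phi$, Theorem \ref{upj} gives $s=k-3$ if $\phi\mid U(p)\not\equiv0$, and $s=k-4$ otherwise. Hence $p\ge2k-3$ in the first case and $p\ge2k-5$ in the second.
\end{proof}

\section{Hermitian modular forms}

Let $\mathcal H_2$ be the set of complex $2\times2$ matrices $Z$ with $(Z-Z^*)/2i>0$, where $Z^*$ is the conjugate transpose. Let $\Gamma$ be the group of $M\in GL_4(\Z[i])$ with $M^*JM=J$, where $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$.

\begin{defn}
Let $k$ be even. A \emph{symmetric Hermitian modular form} of weight $k$ and character $\det^{k/2}$ is a holomorphic function $F$ on $\mathcal H_2$ such that $F(Z^t)=F(Z)$ and
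$$
F\big((aZ+b)(cZ+d)^{-1}\big)=\det(M)^{k/2}\det(cZ+d)^kF(Z)\quad\text{for all }M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma.
$$
We write $\HM_k$ for the module of such forms with Fourier coefficients in $\Zp$.
\end{defn}

Put $Z=\left(\begin{smallmatrix}\tau&z_1+iz_2\\z_1-iz_2&\tau'\end{smallmatrix}\right)$ and $\xi=e(\tau')$. A form $F\in\HM_k$ has the expansions
$$
F=\sum_{n,m\ge0}\ \sum_{|r|^2\le4mn}A(n,r,m)q^n\zeta^r\xi^m=\sum_{m\ge0}\phi_m\xi^m,
$$
where $\phi_0\in M_k$ and, for $m\ge1$, $\phi_m$ is a Hermitian Jacobi form of weight $k$ and index $m$. The function $F$ is invariant under transposition and under $Z\mapsto UZU^*$ for $U\in GL_2(\Z[i])$. Hence $A(n,r,m)$ is unchanged by signed permutations of $(r_1,r_2)$ and by the exchange of $n$ and $m$. We call any formal series of the above shape with these invariances \emph{symmetric}.

We need five particular forms. The Eisenstein series $G_4\in\HM_4$ and $G_6\in\HM_6$ have integer coefficients \cite[Theorem 4.3]{kn1}, and $G_k=E_k+O(\xi)$ for $k=4,6$. Next, let $\phi\in W_{k,1}$ be supported on $D>0$, with coefficients $c(D)$ depending only on $D$. Its Maass lift is the form $\phi\,\xi+O(\xi^2)\in\HM_k$ which is supported on $D>0$ and has coefficients
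\begin{equation}\label{maass}
A(n,r,m)=\sum_{d\mid(n,r_1,r_2,m)}d^{k-1}c(D/d^2);
\end{equation}
see \cite{krieg,dk} and \cite[Section 3.2]{kikuta}. With $u_j=u(\tau,z_j)$ and $v_j=v(\tau,z_j)$, put
$$\alpha=u_1u_2,\qquad\beta=u_1v_2+u_2v_1,\qquad\gamma=v_1v_2.$$
These have index $1$ and are supported on $D\ge-2$. Their coefficients depend only on $D$, since $D$ determines $r$ modulo $2$ up to the order of its entries. Let $G_8$, $G_{10}$ and $G_{12}$ be the Maass lifts of $\Delta\alpha$, $\Delta\beta$ and $\Delta\gamma$.

\subsection{Heat operator}
The operator $\D$ multiplies $A(n,r,m)$ by $D=4mn-|r|^2$. It preserves symmetry, and $\D F=\sum_{m\ge1}(L_m\phi_m)\xi^m$.

\section{Hermitian modular forms modulo $p$}

The filtration of a symmetric series $G=\sum\psi_m\xi^m$ modulo $p$ is $\mho(G)=\inf\{k:G\in\HMb_k\}$. It is at least $\omega(\psi_m)$ for each $m\ge1$. Upper bounds come from the following lemma.

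\begin{lem}\label{lead}
Let $G=\psi_m\xi^m+O(\xi^{m+1})$ be a symmetric series over $\Fp$ with $0\ne\psi_m\in\Wb_{w,m}$. Then $w\ge8m$, and some element of $\HMb_w$ is of the form $\psi_m\xi^m+O(\xi^{m+1})$.
\end{lem}

\begin{proof}
We claim that $\psi_m$ is a polynomial of weight $w$ in $E_4$, $E_6$, $\Delta\alpha$, $\Delta\beta$, $\Delta\gamma$, homogeneous of degree $m$ in the last three. This gives $w\ge8m$, and the same polynomial in $G_4,G_6,G_8,G_{10},G_{12}$ is the required form.

The claim is clear for $m=0$, so let $m\ge1$. The symmetry between $q$ and $\xi$ shows that $q^m$ divides $\psi_m$. It therefore divides the coordinates of $\psi_m$ in Lemma \ref{basis}, and by (E3) each coordinate is $\Delta^m$ times a modular form modulo $p$. Since $\psi_m$ is even in $z_1$, only the basis elements $u_1^iv_1^{m-i}u_2^jv_2^{m-j}=\gamma^mx_1^ix_2^j$ occur, where $x_l=u_l/v_l$. Their coordinates are symmetric in $i$ and $j$. A symmetric polynomial of degree at most $m$ in each of $x_1,x_2$ is a polynomial of total degree at most $m$ in $x_1x_2=\alpha/\gamma$ and $x_1+x_2=\beta/\gamma$. The claim follows.
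\end{proof}

\begin{prop}\label{glue}
Let $w\le w'<8p$ be even, with $w\equiv w'\pmod{p-1}$. Let $G=\sum\psi_m\xi^m$ be a symmetric series over $\Fp$ with $\psi_m\in\Wb_{w',m}$ for all $m$ and $\psi_m\in\Wb_{w,m}$ for $m<p$. Then $G\in\HMb_w$.
\end{prop}

\begin{proof}
Subtracting an element of $\HMb_w$ preserves the hypotheses. By repeated use of Lemma \ref{lead} we may thus assume that $\xi^p$ divides $G$. If $G\ne0$, the same lemma gives $w'\ge8p$, a contradiction.
\end{proof}

\section{Congruences in Hermitian modular forms}

The operator $U(p)$ and Ramanujan-type congruences are defined in terms of $D$, exactly as in Section 4.

\subsection{$U(p)$ congruences}
The following is \cite[Theorem 8.2]{ms}. There it is assumed that $p\nmid nm$; we need only $p\nmid m$.

\begin{thm}\label{uph}
Let $F\in\HM_k$ with $p>k$. Suppose that $A(n,r,m)\not\equiv0\pmod p$ for some $(n,r,m)$ with $p\nmid m$. Then
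$$
\mho(\D^{p+2-k}F)=
\begin{cases}
2p+4-k&\text{if }F\mid U(p)\not\equiv0\pmod p,\\
p+5-k&\text{if }F\mid U(p)\equiv0\pmod p.
\end{cases}
$$
The second case occurs exactly when $\phi_m\mid U(p)\equiv0\pmod p$ for all $m$ prime to $p$.
\end{thm}

\begin{proof}
We work modulo $p$. Proposition \ref{lift} gives $k\ge2$. Since $M_2=0$, Lemma \ref{lead} excludes $k=2$. So Theorem \ref{upj} applies to every nonzero $\phi_m$ with $p\nmid m$, and there is at least one of these.

Write $G=\D^{p+2-k}F=\sum\psi_m\xi^m$. Then $\psi_0=0$, and Lemma \ref{rules}(c) gives $\psi_m\in\Wb_{2p+4-k,m}$ for all $m$. Hence $G\in\HMb_{2p+4-k}$ by Proposition \ref{glue}. If $\phi_m\mid U(p)\ne0$ for some $m$ prime to $p$, then $F\mid U(p)\ne0$, and $\mho(G)=2p+4-k$ by Theorem \ref{upj}.

Suppose instead that $\phi_m\mid U(p)=0$ for all $m$ prime to $p$. Theorem \ref{upj} and Proposition \ref{glue}, with $w=p+5-k$ and $w'=2p+4-k$, give $\mho(G)=p+5-k$. It remains to show that $F\mid U(p)=0$.

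We first show that $\phi_0=0$. As $G\ne0$ and $\psi_0=0$, Lemma \ref{lead} gives $p+5-k\ge8$, so $k<p-1$. For $p\nmid n$, the number $A(n,0,0)=A(0,0,n)$ is a coefficient of $\phi_n\mid U(p)$ and so vanishes. Thus $q\frac d{dq}\phi_0=0$, and the Serre derivative gives $E_2\phi_0\in\Mb_{k+2}$. By (E2), $\phi_0\in\Mb_{k-p+1}=0$.

The symmetric series $F\mid U(p)=F-\D^{k-3}G$ is therefore divisible by $\xi^p$. Since $G\in\HMb_{p+5-k}$, Lemma \ref{rules}(c) shows that its coefficient of $\xi^m$ lies in $\Wb_{k+p-1,m}$ for every $m$. As $k+p-1<8p$, it vanishes by Lemma \ref{lead}.
\end{proof}

\subsection{Ramanujan-type congruences}
The next theorem is \cite[Theorem 8.4]{ms}, with its second part corrected.

\begin{thm}\label{ramh}
A form $F\in\HM_k$ has a Ramanujan-type congruence at $b$ if and only if $\D^{\frac{p+1}2}F\equiv-\big(\frac bp\big)\D F\pmod p$. If this holds and $F$ satisfies the hypotheses of Theorem \ref{uph}, then either $p=2k-3$, or $p=2k-5$ and $F\mid U(p)\equiv0\pmod p$.
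\end{thm}

\begin{proof}
Apply Theorem \ref{ramj} to each $\phi_m$ with $m\ge1$; the terms of $\phi_0$ have $D=0$ and play no role. When $p=2k-5$, use the last assertion of Theorem \ref{uph}.
\end{proof}

\section{Examples}

We show that the case $p=2k-5$ cannot be removed from Theorems \ref{ramj} and \ref{ramh}. Take $k=14$, $p=23$ and the Hermitian Jacobi form
$$\phi=\tfrac13\Delta\,(2E_4\beta-E_6\alpha)$$
of index $1$. At the discriminants $4n-r^2=-1,0,3,4,7,8$, the coefficients of $u$ are $1,-2,8,-12,39,-56$, and those of $v$ are $1,10,-64,108,-513,808$. Also
$$\Delta E_4=q+216q^2-3348q^3+\cdots,\qquad\Delta E_6=q-528q^2-4284q^3+\cdots.$$
Multiplying out gives all the nonzero coefficients of $\phi$ with $D\le12$:
$$
\begin{array}{|c|ccccccccc|}
\hline
D&2&3&4&6&7&8&10&11&12\\
\hline
c(D)&1&6&-28&384&1012&-5520&-17710&20746&1920\\
\hline
\end{array}
$$
The quadratic non-residues modulo $23$ in the first row are $7$, $10$ and $11$. The corresponding coefficients are $23\cdot44$, $-23\cdot770$ and $23\cdot902$. Hence $L^{11}\phi-\phi$ is divisible by $q^4$ modulo $23$. By Lemma \ref{rules} its reduction lies in $\Wb_{36,1}$, so its coordinates have weight at most $40$. As $40<48$, they vanish by (E3). Therefore
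$$L^{11}\phi\equiv\phi\not\equiv0\pmod{23},$$
and $\phi$ has a Ramanujan-type congruence at every non-residue $b$ modulo $23$. By \eqref{maass} so does its Maass lift, which has $A(1,(1,1),1)=1$.

Since $23>k$ and $23\ne2k-3$, these two forms contradict Theorem 4.7 and the second part of Theorem 8.4 of \cite{ms}. The discrepancy arises in the last step of the proof of \cite[Corollary 4.6]{ms}. In the notation used there, the filtration in question is still positive when $B=A+(p+5)/2$.

\end{document}
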